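\documentclass{scrartcl}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{booktabs}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Adaptive search for every measure of disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cost of sorting a partially ordered input is governed by the number of orders that the input can have.
We show that this number also governs the cost of searching.
Let $\F$ be any family of permutations that is closed under taking subsequences, and let $s$ be minimal such that $\F$ has at most $s^m$ members of each length $m\le n$.
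We prove that finding a random entry in arrays from $\F$ of length at most $n$ takes between $\Omega(s+\log n)$ and $\Oh(s^2\log^2 n)$ comparisons.
The upper bound is attained by a single randomized algorithm that uses no preprocessing and knows nothing about $\F$.
In particular, $\Oh(\log^2 n)$ comparisons suffice in arrays that avoid any fixed pattern, which is best possible up to $\log\log n$ factors.
If entries may be compared only with the target, every such class still allows search with $\Oh(n^{1-c})$ comparisons, but $c>0$ can be arbitrarily small.
\end{abstract}

\section{Introduction}

Suppose that you have inherited a library and are looking for one book.
The previous owner clearly had a system, but nobody can tell you what it was.
Perhaps several alphabetical collections were pushed together on the same shelves.
Perhaps whole shelves were reversed or exchanged, and perhaps all of this happened repeatedly and at different scales.
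Binary search is of no use, and sorting the library for the sake of one book is out of the question.
Can you profit from an order that you do not know?
How much disorder does it take before nothing beats reading every spine?

Disser and Kratsch~\cite{DK17} studied such questions for a list of specific measures of disorder, such as the number of inversions or of block moves.
For each measure they gave a deterministic algorithm and a nearly matching lower bound.
They also met a basic obstacle: a single misplaced entry can be anywhere, so for many measures the worst target requires a linear scan.
They avoid this by assuming that the target is at its correct position.
They ask for a different way around the obstacle, and whether randomization helps.

We make no assumption on the position of the target.
Instead, we require that in \emph{every} admissible array \emph{most} entries can be found quickly.
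This makes it possible to treat all measures at once.
The standard definition of a measure of presortedness~\cite{Mannila85} demands that deleting entries does not increase disorder, so the arrays of disorder at most $k$ form a family that is closed under taking subsequences.
We call such a family \emph{hereditary}, and we ask:
\emph{Which hereditary families can be searched efficiently?}
\emph{Is there one algorithm that adapts to all of them?}

The answer depends on one number, the \emph{growth} $s$ of the family, which is the least $s$ such that there are at most $s^m$ admissible orders of each length $m\le n$.
Table~\ref{tab:results} lists our bounds, which fall into three groups.

The first group contains our main result.
For every hereditary family, searching arrays of length at most $n$ takes $\Omega(s+\log n)$ comparisons, even for a randomized algorithm designed for this family.
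Conversely, one algorithm, oblivious to the family, needs only $\Oh(s^2\log^2 n)$ comparisons.
Thus the growth determines the cost of searching up to a polynomial, and one algorithm is within a polynomial of the optimum for all measures simultaneously.
Equivalently, if sorting takes $c$ comparisons per entry, then searching takes between $\Omega(2^c)$ and $\Oh(4^c\log^2 n)$.
A variant of the algorithm tolerates any number of corrupted entries.

The second group concerns families of bounded growth.
By the Marcus--Tardos theorem~\cite{MT04}, these are all hereditary families other than the family of all permutations.
We obtain a dichotomy: a fixed hereditary family can be searched with $\Oh(\log^2 n)$ comparisons, or it requires $\Omega(n)$.
The square is necessary up to $\log\log n$ factors.
Randomization is necessary as well, since deterministic algorithms need $\Omega(n)$ comparisons already on unions of two increasing sequences.

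The algorithms above compare entries with each other.
The last group of results is about the more restrictive model of~\cite{DK17}, where entries are compared only with the target.
Here, too, every family of bounded growth admits a polynomial saving over linear search.
However, the saving can be an arbitrarily small power of $n$, so the two models are exponentially far apart.

\begin{table}[t]
\caption{Bounds for finding a random entry in arrays of length at most $n$ with small constant error. The main result is in boldface.
($^o$: oblivious to the family; $^w$: for some family of this kind and infinitely many $n$)}
\label{tab:results}
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
arrays & lower bound & upper bound\\
\midrule
\multicolumn{3}{@{}l}{\textbf{Section~\ref{sec:probes}} -- entries may be compared with each other}\\
any hereditary family of growth $s$ & $\boldsymbol{\Omega(s+\log n)}$ [Th.~\ref{thm:lb}] & $\boldsymbol{\Oh(s^2\log^2 n)}$ [Th.~\ref{thm:ub}]$^o$\\
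\quad with arbitrary corrupted entries & & $\Oh(s^2\log^3 n)$ [Th.~\ref{thm:robust}]$^o$\\
at most $k\le n$ increasing runs & $\Omega(k+\log n)$ [Co.~\ref{cor:runs}] & $\Oh(k\log^2 n)$ [Co.~\ref{cor:runs}]\\
bounded growth & $\Omega((\log n/\log\log n)^2)$ [Th.~\ref{thm:logsq}]$^w$ & $\Oh(\log^2 n)$ [Co.~\ref{cor:dichotomy}]$^o$\\
\quad deterministic algorithms & $\lfloor n/2\rfloor$ [Pr.~\ref{prop:det}]$^w$ & $n$\\
\midrule
\multicolumn{3}{@{}l}{\textbf{Section~\ref{sec:queries}} -- entries are compared only with the target}\\
bounded growth & $\Omega(n^{1-\eta})$, any $\eta>0$ [Th.~\ref{thm:qlb}]$^w$ & $\Oh(n^{1-c})$, some $c>0$ [Th.~\ref{thm:qub}]\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

Adaptive sorting has a general framework, in which an algorithm is judged against the logarithm of the number of inputs of at most the given disorder~\cite{Mannila85,PM95}.
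Fredman~\cite{Fredman76} showed that any set of $P$ orders of length $m$ can be sorted with $\log P+2m$ comparisons.
Our main result provides a counterpart for searching.

Borodin et al.~\cite{BGLY81} proved a trade-off between preprocessing and search time.
Linial and Saks~\cite{LS85} determined, up to a constant factor, the cost of searching an array that respects a known partial order.
Closest to our general lower bound is the work of Alt and Mehlhorn~\cite{AM85}.
They showed that searching an array of length $n$ that may be in any of $P$ orders takes $\Omega(P^{1/n})$ comparisons with the target, also on average.
For arbitrary families this fails once entries may be compared with each other (see Section~\ref{sub:general}).
Theorem~\ref{thm:lb} recovers it for hereditary families, by an encoding argument in the style of Yao's bound for inverting permutations~\cite{Yao90}.
We are not aware of an earlier general upper bound in terms of the number of orders.

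Arrays that avoid a fixed pattern can be sorted in linear time~\cite{Opler24} and stored in compact data structures~\cite{KO25}.
These methods read the entire array.
They rely on the sparsity of coarse grids drawn over the array, a tool that goes back to Klazar~\cite{Klazar00} and Marcus and Tardos~\cite{MT04}, and that Guillemot and Marx~\cite{GM14} made algorithmic.
Lemma~\ref{lem:grid} is a variant of the counting arguments of Klazar and of Cibulka~\cite{Cibulka09}.
Newman and Varma~\cite{NV24} explore sparse grids by sampling in order to test pattern-freeness with $n^{o(1)}$ queries.
We borrow this idea, and combine it with samples of geometrically increasing density as in skip lists~\cite{Pugh90}.

Finally, resilient search finds every uncorrupted key of a sorted array with $k$ corruptions in time $\Oh(\log n+k)$~\cite{Brodal07}; see~\cite{DK17} for the leading constants.
Theorem~\ref{thm:robust} finds only most uncorrupted keys, but its cost is independent of $k$ and the keys need not be sorted.

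\section{Preliminaries}

An array $A$ has $n$ distinct entries at positions $0,\dots,n-1$, and $\rank(p)$ is the number of entries smaller than $A[p]$.
An algorithm knows $n$ and looks for a target $e$.
A \emph{query} to position $i$ reveals whether $A[i]$ is smaller than, equal to, or larger than $e$.
A \emph{probe} additionally reveals how $A[i]$ compares with all entries probed before.
Our lower bounds count probes or queries, and our algorithms make $\Oh(1)$ comparisons per probe.

We say that an algorithm \emph{searches $A$ with $T$ probes and error $\eps$} if, given $e=A[p]$ for a uniformly random position $p$, it probes $p$ within its first $T$ probes with probability at least $1-\eps$.
The probability is over $p$ and the random bits of the algorithm, while the array is fixed.
By Markov's inequality, all but $3\eps n$ of the targets are then found with probability at least $2/3$.
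We use the same terminology for queries.

The \emph{pattern} of a sequence is the permutation with the same relative order, and we identify arrays with their patterns.
An array \emph{avoids} $\pi$ if none of its subsequences has pattern $\pi$.
For a hereditary family $\F$, let $\F_m$ be the set of its members of length $m$, and define the \emph{growth}
\[
s_n(\F)=\max_{1\le m\le n}|\F_m|^{1/m}.
\]
The family has \emph{bounded growth} if $s_n(\F)=\Oh(1)$.
We write $s(A)$ for the growth of the family of all patterns of subsequences of $A$.
Note that $1\le s(A)\le s_n(\F)$ for every $A\in\F_n$.
We let $T(\F,n)$ be the least $T$ such that some algorithm searches all arrays in $\F$ of length at most $n$ with $T$ probes and error $1/3$.
Logarithms are to base two, and asymptotic bounds assume $n\ge2$.

Our upper bounds use the growth only through the following lemma.

\begin{lemma}\label{lem:grid}
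Divide the positions of an array $B$ into $m$ intervals (columns) and its values into $m$ intervals (rows), some of which may be empty.
Then at most $16\,s(B)\,m$ of the $m^2$ cells contain an entry.
\end{lemma}

\begin{proof}
Let $\kappa m$ cells be nonempty, where we may assume $\kappa\ge1$, and select one entry from each of them.
A set of $m$ selected entries is determined by its pattern together with the number of its entries in every row and every column, because these data determine its cells.
Hence
\[
\kappa^m\le\binom{\kappa m}{m}\le s(B)^m\binom{2m-1}{m}^2\le(16\,s(B))^m.\qedhere
\]
\end{proof}

\section{Searching with probes}\label{sec:probes}

In this section we allow comparisons between entries.
We first prove the general bounds, then derive variants for corrupted entries and for runs, and finally turn to families of bounded growth.

\subsection{Arbitrary measures}\label{sub:general}

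We begin with the lower bound.
A fast search algorithm can be used to describe the positions of many entries briefly.
The difficulty is that the decoder must simulate a search for an entry that it has not yet placed.
We resolve this by letting the right neighbor of the entry stand in for it.

\begin{theorem}\label{thm:lb}
Every hereditary family $\F$ with $\F_n\neq\emptyset$ satisfies $T(\F,n)=\Omega(s_n(\F)+\log n)$, where the implied constant is absolute.
\end{theorem}

\begin{proof}
Let $T=T(\F,n)\ge1$ and $s=s_n(\F)$, and fix an optimal algorithm.
By the Erd\H{o}s--Szekeres theorem, $\F$ contains a monotone array of length between $\sqrt n$ and $n$.
On this array an unsuccessful probe has only two possible outcomes, so for fixed random bits fewer than $2^T$ targets are found.
This shows $T=\Omega(\log n)$.

Now choose $m\le n$ with $|\F_m|=s^m$.
We may assume $m\ge6$, since otherwise $s<6$.
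For $\sigma\in\F_m$ and a set $S$ of positions, let $\sigma|_S\in\F$ be the subsequence on $S$.
Call a position $i$ \emph{recoverable} if $i\notin S$, $i+1\in S$, and the algorithm, run on $\sigma|_S$ with target $\sigma(i)$, reaches the entry $\sigma(i+1)$ within $T$ probes.
This depends on $\sigma$, on $S$, and on the random bits $\omega$, and we use the same $\omega$ in all runs.

Suppose that $i\notin S$ and $i+1\in S$, and let $S'=(S\setminus\{i+1\})\cup\{i\}$.
The arrays $\sigma|_S$ and $\sigma|_{S'}$ differ in exactly one place, so the runs with target $\sigma(i)$ agree until they probe this place.
Thus $i$ is recoverable if and only if the search for $\sigma(i)$ in $\sigma|_{S'}$ succeeds.
For each $i$, the map $S\mapsto S'$ is a bijection onto the sets that contain $i$ but not $i+1$.

For a uniformly random set $S'$, the expected number of entries of $\sigma|_{S'}$ that the algorithm finds is at least $\frac23\cdot\frac m2$.
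The expected number of $i\in S'$ such that $i+1\in S'$ or $i$ is the last position of $\sigma$ is $\frac{m-1}4+\frac12$.
Consequently, for uniformly random $S$, the expected number of recoverable positions is at least
\[
\frac m3-\frac{m-1}4-\frac12=\frac m{12}-\frac14\ge\frac m{24}.
\]
Fix $S$ and $\omega$ such that the average of this number over $\sigma\in\F_m$ is at least $m/24$.
Then at least $s^m/48$ members of $\F_m$ have at least $g=\lceil m/48\rceil$ recoverable positions.

For such a $\sigma$, choose a set $R$ of $g$ recoverable positions.
We record the sets $R$ and $\sigma(R)$ and the pattern of $\sigma$ outside $R$.
For each value $\sigma(i)\in\sigma(R)$, in increasing order, we also record the number of the probe that reaches $\sigma(i+1)$.
The first three items determine $\sigma$ outside $R$, and in particular on $S$.
For each value in $\sigma(R)$ we can therefore simulate the run on $\sigma|_S$ up to the recorded probe, which reveals $i+1$ and hence $i$.
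So the record determines $\sigma$.
Since $\F$ is hereditary and $\binom mg\le(3m/g)^g\le144^g$, we get
\[
s^m/48\le144^{2g}\,s^{m-g}\,T^g,
\]
and thus $s\le48\cdot144^2\,T$.
\end{proof}

Heredity cannot be dropped here.
Let the first half of an array be $0,2,\dots,2m-2$, and let position $m+i$ hold $2\tau(i)+1$, where $\tau$ is an involution.
Given the target $2t+1$, a binary search in the first half determines $t$.
A second binary search, for the entry at position $m+t$, determines $\tau(t)$, and the target is at position $m+\tau(t)$.
These arrays can be searched with $\Oh(\log n)$ probes although there are $n^{\Omega(n)}$ of them.

We now describe our algorithm.
Let $d=\lceil\log n\rceil$ and $N=2^d<2n$.
A \emph{column of level $j$} is an interval $[t2^j,(t+1)2^j)\subseteq[0,N)$.
Algorithm~\ref{alg:descent} descends through the levels.
It samples from a few \emph{active} columns and retains those that contain the samples closest in value to $e$.
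It has two positive integer parameters $D$ and $a$, and the main result uses $a=1$.
Samples are counted with multiplicity, and samples outside $[0,n)$ are discarded.
If one side of $e$ has fewer than $6aD$ samples, all of them are kept.
With linear-time selection~\cite{BFPRT73}, the algorithm makes $\Oh(1)$ comparisons per probe.

\begin{algorithm}[ht]
\caption{Descent with parameters $D$ and $a$}\label{alg:descent}
\DontPrintSemicolon
\emph{a probe that meets $e$ ends the search}\;
activate the column $[0,N)$ of level $d$\;
\For{$j\leftarrow d$ \emph{\textbf{down to}} $0$}{
  probe $D$ independent uniform samples from every active column of level $j$\;
  keep the $6aD$ largest samples below $e$ and the $6aD$ smallest samples above $e$\;
  \lIf{$j>0$}{activate both halves of every column with a kept sample}
}
\end{algorithm}

The analysis uses ranks, which the algorithm never computes.
A \emph{row of level $j$} consists of the positions $q$ with a common value of $\lfloor\rank(q)/(a2^j)\rfloor$.
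A \emph{cell} is the intersection of a row and a column of the same level.
A set $G$ of positions is \emph{$\kappa$-sparse} if it meets at most $\kappa N/2^j$ cells of level $j$, for every $j$.
For $a=1$, Lemma~\ref{lem:grid} shows that $G$ is $16\,s(A|_G)$-sparse.

We imagine that $D$ samples are drawn in advance from every column of every level, independently of the target, and that the algorithm looks only at those in active columns.
A position is \emph{covered} at level $j$ if its cell of level $j$ contains a sample of that level.
Let $V_j$ be the set of positions that are covered at all levels above $j$.
It is convenient to let the algorithm continue after meeting the target, treating the target as a sample above $e$.
The actual run is a prefix of this run.

For a target position $p$ of rank $r$, define the windows
\[
W_j^-(x)=\{q: r-xa2^j\le\rank(q)<r\},\qquad
W_j^+(x)=\{q: r\le\rank(q)<r+xa2^j\},
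\]
and let $W_j(x)$ be their union.
Level $j$ is \emph{overfull} if $W_j^-(5)$ or $W_j^+(5)$ contains more than $6aD$ samples of level $j$.

\begin{lemma}\label{lem:reach}
If no level above $j$ is overfull, then every $q\in V_j\cap W_j(8)$ lies in an active column of level $j$.
\end{lemma}

\begin{proof}
The column of level $d$ is active.
Suppose that $q$ lies in an active column of some level $i>j$.
Since $q\in V_j$, the algorithm probes a sample in the cell of $q$ at level $i$.
We have $q\in W_j(8)\subseteq W_i(4)$, and ranks within a cell differ by less than $a2^i$, so this sample lies in $W_i(5)$.
As level $i$ is not overfull, the sample is kept.
Hence $q$ lies in an active column of level $i-1$.
\end{proof}

The next lemma shows that few targets are lost, and that the number of active columns is usually far below its maximum.

\begin{lemma}\label{lem:descent}
Let $\kappa\ge1$. Algorithm~\ref{alg:descent} has the following properties.
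\begin{enumerate}
\item[(i)] It makes at most $24aD^2(d+1)$ probes. If $G$ is $\kappa$-sparse, then the expected number of $p\in G$ for which it misses $A[p]$ is at most $32\kappa dn/D$.
\item[(ii)] If the set of all positions is $\kappa$-sparse, then it searches $A$ with $3aD^2$ probes and error $128\kappa d/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\kappa d/D$, and let $U$ be the complement of $V_0$.
A cell of level $j$ with $c\ge1$ positions of $G$ receives no sample with probability at most $\exp(-cD/2^j)\le2^j/(cD)$.
In expectation it therefore contributes at most $2^j/D$ uncovered positions of $G$.
Summing over the cells of levels $1,\dots,d$ gives
\begin{equation}\label{eq:lost}
\Ex|U\cap G|\le\kappa dN/D\le2\theta n.
\end{equation}
For a fixed target, the number of samples of level $j$ in $W_j^\pm(5)$ is a sum of independent indicator variables with mean at most $5aD$.
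By the Chernoff bound, it exceeds $6aD$ with probability at most $\exp(-aD/15)\le15/D$.
So the probability that one of the levels $1,\dots,d$ is overfull is at most $30\theta$.

If none of these levels is overfull and $p\notin U$, then Lemma~\ref{lem:reach} shows that the column $\{p\}$ of level $0$ is active, and the target is found.
Every level has at most $24aD$ active columns.
This proves~(i).

For (ii), let $G$ be the set of all positions and let $p$ be uniformly random.
Besides overfull levels, we exclude three events.

\emph{First event: some interval of ranks that contains $r$ has at least a ninth of its positions in $U$.}
The union of all intervals with this density is covered by a subcollection in which no rank occurs more than twice.
It therefore has size at most $18|U|$.
By~\eqref{eq:lost}, the event has probability at most $36\theta$.

\emph{Second event: for some $j\ge1$ and some sign, the set $Y=V_j\cap W_j^\pm(8)$ has at least $7a2^j$ positions but fewer than $6aD$ samples of level $j$.}
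The set $Y$ is determined by $p$ and the samples of higher levels.
Conditioned on these, if $|Y|\ge7a2^j$, then the number of samples in $Y$ has mean at least $7aD$.
It is below $6aD$ with probability at most $\exp(-aD/14)\le14/D$.
So the event has probability at most $28\theta$.

\emph{Third event: $\sum_{j=1}^d\nu_j>aD$, where $\nu_j$ is the number of columns of level $j$ that meet $W_j(8)$.}
A fixed cell of level $j$ meets $W_j(8)$ for at most $17a2^j$ targets.
Hence $\Ex\nu_j\le(\kappa N/2^j)\cdot17a2^j/n\le34a\kappa$, and the event has probability at most $34\theta$.

With probability at least $1-128\theta$, none of the levels $1,\dots,d$ is overfull and none of the three events occurs.
Assume this.
The interval $\{r\}$ shows that $p\notin U$, so the target is found.

We claim that all kept samples of a level $j\ge1$ lie in $W_j(8)$.
Consider one of the two windows $W_j^\pm(8)$.
If it has fewer than $8a2^j$ positions, it contains all positions on its side of the target, and there is nothing to show.
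Otherwise it has at most $(8a2^j+1)/9\le a2^j$ positions in $U$, because the first event does not occur.
Thus $|Y|\ge7a2^j$, and $Y$ contains at least $6aD$ samples.
By Lemma~\ref{lem:reach} all of them are probed, so no sample beyond the window is kept.

It follows that level $j-1$ has at most $2\nu_j$ active columns.
The total number of probes is at most $D+2D\sum_j\nu_j\le3aD^2$.
\end{proof}

\begin{theorem}\label{thm:ub}
There is a single algorithm that, for every array $A$ and every $\eps\in(0,1)$, searches $A$ with $\Oh\bigl((s(A)\log n/\eps)^2\bigr)$ probes and error $\eps$.
It knows neither $s(A)$ nor $\eps$, and it finds every target within $\Oh(n)$ probes.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:descent} with $a=1$ for $D=1,2,4,\dots$, and abort each run after $3D^2$ probes.
Once $3D^2\ge n$, scan the array instead.
The rounds up to a value $D$ take $\Oh(D^2)$ probes in total.
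By Lemmas~\ref{lem:grid} and~\ref{lem:descent}(ii), the first round with $D\ge2048\,s(A)\,d/\eps$ has error at most $\eps$, unless the scan has already found the target.
\end{proof}

Theorems~\ref{thm:lb} and~\ref{thm:ub} together give our main result.

\begin{corollary}\label{cor:main}
Let $\F$ be hereditary with $\F_n\ne\emptyset$, and let $s=s_n(\F)$ and $T=T(\F,n)$. Then
\[
\Omega(s+\log n)\le T\le\Oh(s^2\log^2n).
\]
The algorithm of Theorem~\ref{thm:ub} searches all arrays in $\F$ of length at most $n$ with $\Oh(T^2\log^2n)\le\Oh(T^4)$ probes and error $1/3$.
\end{corollary}

Let $c$ be minimal such that, for every $m\le n$, the arrays in $\F_m$ can be sorted with $cm$ comparisons.
The information-theoretic bound and Fredman's theorem~\cite{Fredman76} give $\log s\le c\le\log s+2$.
Hence $\Omega(2^c)\le T\le\Oh(4^c\log^2n)$.

The exponent of $s(A)$ in Theorem~\ref{thm:ub} cannot be lowered.
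Every array has at most $\min\{m!,\binom nm\}\le\min\{m,3n/m\}^m$ patterns of length $m$, so $s(A)\le\sqrt{3n}$.
On the other hand, searching a uniformly random permutation with error $1/3$ takes at least $2n/3$ probes.

\subsection{Corrupted entries and runs}

Part (i) of Lemma~\ref{lem:descent} makes no assumption about the entries outside $G$.
They may have been overwritten by an adversary before the search, and they may form the majority of the array.

\begin{theorem}\label{thm:robust}
There is a single algorithm with the following property.
For every array $A$, every nonempty set $G$ of positions, and every $\eps\in(0,1)$, the expected number of entries of $A|_G$ that it does not find within $\Oh(s(A|_G)^2\log^3n/\eps^2)$ probes is at most $\eps n$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:descent} to completion with $a=1$ for $D=1,2,4,\dots$.
Apply Lemmas~\ref{lem:grid} and~\ref{lem:descent}(i) to the first round with $D\ge512\,s(A|_G)\,d/\eps$.
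\end{proof}

The parameter $a$ lets us remove the square for specific measures.
We show this for the number of increasing runs, which is one more than the parameter $k_{\mathrm{ainv}}$ of~\cite{DK17}.

\begin{corollary}\label{cor:runs}
For $1\le k\le n$, the family $\F$ of arrays with at most $k$ increasing runs satisfies $\Omega(k+\log n)\le T(\F,n)\le\Oh(k\log^2n)$.
\end{corollary}

\begin{proof}
The family is hereditary and contains all $k!$ permutations of length $k$.
So its growth is at least $k/3$, and Theorem~\ref{thm:lb} gives the lower bound.

For the upper bound take $a=k$, and consider a level with $M$ columns.
If $M\le k$, there is only one row and hence at most $M$ nonempty cells.
Otherwise, traverse the array from left to right.
We enter a new cell only at the start of a column, at the start of a run, or by moving to a higher row within a run.
The last case occurs at most $M/k$ times per run, so there are at most $2M+k\le3M$ nonempty cells.
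Lemma~\ref{lem:descent}(ii) applies with $\kappa=3$ and $D=\Oh(\log n)$.
\end{proof}

The upper bound extends to arrays that can be sorted by $k$ moves, swaps, block moves, or block swaps, since these have $\Oh(k)$ runs~\cite{DK17}.
For comparison, deterministic search for a target that is promised to be at its correct position takes $\Theta(\sqrt{nk})$ queries in arrays with $k\ge2$ runs~\cite{DK17}.

\subsection{Bounded growth}

Marcus and Tardos~\cite{MT04}, building on Klazar~\cite{Klazar00}, proved that for every pattern $\pi$ there is a constant $s_\pi$ such that at most $s_\pi^m$ permutations of length $m$ avoid $\pi$.
A hereditary family that misses some permutation $\pi$ avoids it, so Theorem~\ref{thm:ub} yields a dichotomy.

\begin{corollary}\label{cor:dichotomy}
If $\F$ is the family of all permutations, then $T(\F,n)=\Theta(n)$.
Every other hereditary family satisfies $T(\F,n)=\Oh(\log^2n)$, with a constant depending on $\F$.
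\end{corollary}

This result depends on randomization, even for a family of growth at most $4$.

\begin{proposition}\label{prop:det}
For every deterministic algorithm and every $n$, there is a union of two increasing sequences, of length $n$, in which at least half of the targets take more than $\lfloor n/2\rfloor$ probes.
\end{proposition}

\begin{proof}
Answer all probes as if the array were increasing and all its entries were larger than $e$.
Let $P$ consist of the first $\lfloor n/2\rfloor$ distinct positions probed, padded arbitrarily if there are fewer.
Set $A[i]=n+i$ for $i\in P$ and $A[i]=i$ otherwise.
The answers on $P$ are correct for every target outside $P$.
\end{proof}

Next, we show that $\Oh(\log n)$ probes do not suffice in general.
There are at most $4^m$ permutations of length $m$ that avoid $231$~\cite{Knuth68}.
Hence the unions of two $231$-avoiding subsequences form a hereditary family of growth at most $16$.
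We hide the target in a small block at one of $L$ scales, such that checking any one scale takes about $L$ probes.

\begin{theorem}\label{thm:logsq}
For infinitely many $n$, searching all unions of two $231$-avoiding subsequences of total length $n$ with error $1/40$ takes $\Omega((\log n/\log\log n)^2)$ probes.
\end{theorem}

\begin{proof}
Let $b=48L$ and $n=b^L$, so that $L=\Theta(\log n/\log\log n)$.
Consider the complete $b$-ary tree of intervals of positions, in which intervals of height $h$ have length $b^h$.
Ancestors and descendants are always proper.

For every interval $I$ of positive height we make two independent uniform choices.
We divide the left half of $I$ into $4L$ slots of six children each and choose a slot $X_I$.
We also choose a position $g_I$ in the right half of $I$.
We call $I$ \emph{blocked} if $g_I$ and $g_J$ lie in the same child of $I$ for some ancestor $J$.
We call $I$ \emph{live} if it is not blocked and is not contained in $X_J$ for any ancestor $J$.
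The chosen slots of live intervals are disjoint.
For each live $I$, we fill $X_I$ with independent uniform numbers from $(g_I,g_I+1)$, arranged in decreasing order.
At all other positions we set $A[i]=i$.

\emph{The array belongs to the family.}
A live interval $J$ has at most one live ancestor $I$ with $g_I\in J$, since of two such ancestors the lower one would be blocked.
We can thus color the live intervals from the top with two colors such that $J$ and this ancestor always differ.
Entries in live slots inherit the color, and the other entries are colored arbitrarily.

Suppose that $x<y<z$ and $A[z]<A[x]<A[y]$.
Since $A[z]\ge z$, the positions $x$ and $y$ lie in live slots $X_I$ and $X_J$ with $x<y<g_I\le g_J$.
Slots are decreasing, so $I\ne J$.
Both intervals contain $y$, so they are nested.
If $I\subset J$, then $I$ meets $X_J$ and is contained in it, which is impossible for a live interval.
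So $J\subset I$.
Since $g_I\in J$, the positions $x$ and $y$ have different colors.
Hence both color classes avoid $231$.

\emph{The array is hard to search.}
Fix the random bits of an algorithm that makes $T$ probes.
We even let it see the numerical values.
Let $I_h(p)$ be the interval of height $h$ that contains $p$.
A random target position $p$ lies in the chosen slot of $I_h(p)$ with probability $1/(8L)$, whatever the choices above.
We call the distribution conditioned on this event \emph{experiment $h$}.
In it, $I=I_h(p)$ is uniform and all choices have their original distribution.
If $I$ is live, the target is $g_I+u$, where $u$ is uniform in $(0,1)$ and independent of all choices and of the entries outside $X_I$.

We compare all experiments with one \emph{null run}.
It uses a random array as above and the target $\gamma+u$, where $\gamma$ is an independent uniform position.
Let $E_h$ be the event, of probability $1/2$, that $\gamma$ lies in the right half of $I=I_h(\gamma)$.
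Let $N_h$ count the probes of the null run in the left half of $I$.
Conditioned on $E_h$, replacing $g_I$ by $\gamma$ produces experiment $h$.
Consider the following events, with probabilities conditioned on $E_h$.
\begin{itemize}
\item The interval $I$ lies in the chosen slot of an ancestor. This has probability at most $1/8$.
\item After the replacement, $I$ is blocked or the blocked status of a descendant has changed.
The former has probability at most $2L/b$.
The latter requires that, for some descendant $J$, the position $g_J$ lies in the same child of $J$ as $\gamma$ or as the old $g_I$.
This has probability at most $4L/b$.
The sum is $1/8$.
\item The null run probes $X_I$.
Fix everything except $X_I$.
Until it probes $X_I$, the run coincides with the run on the array constructed without a slot for $I$, which does not depend on $X_I$.
The first $L$ probes of that run in the left half of $I$ meet at most $L$ of the $4L$ slots.
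So the probability is at most $1/4+\Pr[N_h>L\mid E_h]$.
\end{itemize}
If none of these events occurs, then $I$ is live in experiment $h$ and the two arrays agree outside $X_I$.
The run in experiment $h$ then equals the null run and misses the target.

The left halves of the intervals $I_h(\gamma)$ for which $E_h$ holds are pairwise disjoint.
Therefore $\sum_h\Pr[N_h>L\mid E_h]\le2T/L$.
Since live slots are disjoint, the algorithm fails with probability at least
\[
\frac1{8L}\sum_{h=1}^L\Bigl(\frac12-\Pr[N_h>L\mid E_h]\Bigr)\ge\frac1{16}-\frac T{4L^2}.
\]
For $T\le L^2/8$ this is at least $1/32$.
Averaging over the random bits, some fixed array has error at least $1/32$.
\end{proof}

\section{Searching with queries}\label{sec:queries}

We now return to the model of~\cite{DK17}, in which entries are compared only with the target.
Algorithm~\ref{alg:descent} is no longer available, since queries do not tell which samples are close to $e$.
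We first show that there is no substitute for it.
The idea is to place all values of one subarray into a gap between the values of another.
The second subarray then looks as if it contained the target.

\begin{theorem}\label{thm:qlb}
For every $\eta>0$ there is a hereditary family of bounded growth such that, for infinitely many $n$, searching its arrays of length $n$ with error $1/3$ takes $\Omega(n^{1-\eta})$ queries.
\end{theorem}

\begin{proof}
Fix an integer $b\ge2$.
We construct a random array $C$ of length $b^h$ whose entries are labeled \emph{low} or \emph{high}.
The low entries $C^-$ will be smaller than the high entries $C^+$.
For $h=0$, the single entry is labeled by a fair coin.
For $h>0$, take independent arrays $C_1,\dots,C_b$ of height $h-1$, concatenate them in uniformly random order, and arrange their values as
\[
C_b^-<\dots<C_1^-<C_1^+<\dots<C_b^+.
\]
Then choose $i\in\{1,\dots,b\}$ uniformly.
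The entries of $C_i,\dots,C_b$ retain their labels, and all entries of $C_1,\dots,C_{i-1}$ receive one common label, chosen by a fair coin.
Low entries are again smaller than high ones.

Let $\F$ consist of all patterns of subsequences of such arrays.
To bound its growth, select $m$ entries and consider the subtree of the recursion that they span.
A chain of nodes with a single child in this subtree preserves the pattern, and it either preserves all labels or makes them all equal.
Suppressing these chains leaves an ordered tree with fewer than $2m$ nodes.
The pattern is determined by this tree and by one record per node, taken from a finite set that depends only on $b$.
There are at most $4^{2m}$ such trees, so $\F$ has bounded growth.

The labels of $C$ are described by a tree that we call its \emph{picture}.
The root has the \emph{open} children $C_i,\dots,C_b$, to which their own pictures are attached, and it carries the common label of its other children.
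Thus every open inner node independently has a uniformly random number $\ell\in\{1,\dots,b\}$ of open children in uniformly random places, and every open node has a fair label.
Let $Q$ be the distribution of this picture together with a path from the root that moves to a uniformly random open child in each step.

Now choose a random target in $C$.
It lies in $C_i$ for a uniformly random $i$.
Queries in $C_{i+1},\dots,C_b$ return the labels of these arrays, with low read as `$<$' and high as `$>$'.
All queries in $C_1,\dots,C_{i-1}$ have the same outcome, and in $C_i$ the description continues recursively.
So the outcomes are again given by a picture, with a path of open nodes that ends at the target.
We give the target itself a fair label.
Let $P$ be the distribution of this picture and path.
If we disregard the labels of the $h$ inner nodes on the path, then $P$ and $Q$ coincide.
Under $Q$ these labels are independent and fair, so $P\le2^hQ$ pointwise.

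Fix the random bits of an algorithm with $T$ queries.
A picture determines the set $X$ of positions that the algorithm queries when it is answered according to the labels.
It succeeds exactly if the path ends in $X$.
Let $w_x$ be the probability under $Q$, given the picture, that the path ends at $x$.
By induction on the height, $\Ex\sum_xw_x^2=\mu^h$, where $\mu=\Ex[1/\ell]\le(1+\ln b)/b$.
By the Cauchy--Schwarz inequality, the success probability under $P$ is at most
\[
2^h\,\Ex\sum_{x\in X}w_x\le2^h\sqrt{T\mu^h}.
\]
For $n=b^h$, error $1/3$ therefore requires $T\ge\frac49(4\mu)^{-h}\ge\frac49\,n^{1-\log_b(4+4\ln b)}$.
It remains to choose $b$ large enough.
\end{proof}

Nevertheless, bounded growth always allows us to beat linear search by a power of $n$.
The density of entries below the target fluctuates at most scales around the position of the target.
This can happen only around a polynomially small fraction of all positions.

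\begin{theorem}\label{thm:qub}
For all $s\ge1$ and $\eps\in(0,1)$ there are a constant $c>0$ and an algorithm that searches every array with $s(A)\le s$ with $\Oh(n^{1-c})$ queries and error $\eps$.
The implied constant depends on $s$ and $\eps$.
\end{theorem}

\begin{proof}
Set $\delta=\eps/16$, $b=\lceil16s/\delta\rceil$, and $\tau=\delta/b$, and assume that $n$ is large.
Let $H=\lfloor\frac12\log_bn\rfloor$ and $w=\lfloor n/b^H\rfloor$.
Organize the first $wb^H$ positions in a complete $b$-ary tree of intervals of depth $H$, with leaves of length $w$.
Fewer than $\sqrt n$ positions remain, and we query all of them.
For a node $I$, let $f(I)$ be the fraction of its entries that are smaller than $e$.
Call an inner node $I$ \emph{even} if $|f(J)-f(I)|\le\tau$ for all its children $J$.

We claim that every inner node $I$ is even for at most a $4\delta$ fraction of the targets in $I$.
Let $\ell=|I|$, number the entries of $I$ from $0$ in increasing order, and divide them into $b$ bands of $\ell/b$ consecutive numbers.
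By Lemma~\ref{lem:grid}, at most $16s$ bands meet all $b$ children of $I$.
For the target with number $x$ we have $f(I)=x/\ell$.
Suppose that $I$ is even for two targets $x$ and $x'$ of the same band with $x'-x>2\tau\ell$.
Then $f(J)$ is strictly larger for $x'$ than for $x$ in every child $J$, so this band meets all children.
Hence each of the other bands has at most $2\tau\ell+1$ targets for which $I$ is even.
The total fraction is at most $16s/b+2\tau b+b/\ell\le4\delta$, as claimed.
By Markov's inequality, a random target in the tree lies in more than $H/2$ even nodes with probability at most $8\delta=\eps/2$.

The algorithm estimates $f(I)$ for each of the at most $2\sqrt n$ nodes from $\Oh(\tau^{-2}\log n)$ random queries.
By Hoeffding's inequality, all estimates are accurate to within $\tau/8$ with probability at least $1-1/n\ge1-\eps/2$.
Assume that they are.
The algorithm marks an inner node if its estimate differs from that of a child by more than $\tau/2$.
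It then scans all leaves with at least $H/2$ marked ancestors.
Every node that is not even is marked, so the total error is at most $\eps$.

It remains to bound the number of scanned leaves.
A marked node $I$ has a child $J$ with $|f(J)-f(I)|>\tau/4$.
So the variance of $f$ over its children is at least $v=\tau^2/(16b)$.
Consider the potential $\Phi(I)=2-f(I)^2\in[1,2]$.
The average of $\Phi$ over the children of $I$ equals $\Phi(I)$ minus the variance of $f$.
This average is always at most $\Phi(I)$, and it is at most $(1-v/2)\Phi(I)$ if $I$ is marked.
If $u(J)$ denotes the number of marked ancestors of a uniformly random leaf $J$, it follows that
\[
\Ex\bigl[\Phi(J)\,(1-v/2)^{-u(J)}\bigr]\le2.
\]
Thus the fraction of scanned leaves is at most $2\exp(-vH/4)=\Oh(n^{-c})$ for $c=v/(8\ln b)<1/2$.
The total number of queries is $\Oh(\sqrt n\log n+n^{1-c})=\Oh(n^{1-c})$.
\end{proof}

\section{Conclusion}

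For typical targets, the cost of searching a hereditary family is determined up to a polynomial by the number of orders that the family allows, and one randomized algorithm adapts to all such families.
Every fixed hereditary restriction on the order of an array makes polylogarithmic search possible.
Both randomization and comparisons between entries are needed for this conclusion.

Our general bounds leave a quadratic gap.
The lower bound is tight up to logarithmic factors for runs, and the square in Theorem~\ref{thm:ub} cannot be avoided by an algorithm that is oblivious to the family.
We do not know whether an algorithm that knows the family can always manage with $s\cdot(\log n)^{\Oh(1)}$ probes.
Also, the lower bound holds at some length up to $n$, and a characterization for each individual length would need a finer parameter.
Finally, it would be interesting to determine which families can be searched with $\Oh(\log n)$ probes, and which admit polylogarithmic search with queries alone.

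\end{document}
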